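# Local times in critical generations of a biased walk on a Galton–Watson tree: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kagan proved that the local time of a null-recurrent randomly biased walk in a critical generation of a Galton–Watson tree converges to a marginal of a stable continuous-state branching process. He also found the exact asymptotics of the probability of reaching that generation. His proof rests on the scaling limit of the range of the walk. We prove both results directly from the conductance recursion, by one argument for the subdiffusive, borderline and diffusive cases. The new ingredient is an explicit harmonic function that reduces the recursion to a scalar difference equation. We also obtain a formula for the limiting constant.

## 1. Introduction

### 1.1 Setting

Let $(A_1,\dots,A_\nu)$ be a random vector of positive numbers, of finite random length $\nu\ge0$, with $\mathbf E\nu>1$. Independent copies of it generate a Galton–Watson tree with root $o$, in which each vertex $x\ne o$ has a weight $A(x)$. This is the environment $\omega$. Its law is $\mathbf P$, and $\mathbf P^*$ is $\mathbf P$ conditioned on survival. All $L^p$ norms refer to $\mathbf P$.

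Write $|x|$ for the generation of $x$, $x^*$ for its parent, and $e^{-V(x)}=\prod_{o<z\le x}A(z)$. If $U$ is a function of the environment, $U^x$ denotes the same function of the subtree rooted at $x$. In particular, $U^i$ refers to the $i$-th child of the root. Put
$$W_k=\sum_{|x|=k}e^{-V(x)},\qquad m(t)=\mathbf E\sum_iA_i^t,\qquad \kappa=\inf\{t>1:m(t)=1\},\qquad \alpha=\min(\kappa,2).$$
We work under the assumptions of [K1]:

* **(H1)** $m(1)=1$, $m'(1)<0$, and $m$ is finite on a neighbourhood of $[1,\alpha]$.
* **(H2)** $\sigma:=\mathbf E\sum_{i\ne j}A_iA_j<\infty$.
* **(H3)** There is no $d>0$ such that almost surely all $\log A_i$ lie in $d\mathbb Z$.

Let $W$ be the limit of the nonnegative martingale $(W_k)$.

Add a parent $o^*$ to the root. The walk starts at $o$. From $x\neq o^*$ it moves to $x^*$ with probability proportional to $1$, and to a child $y$ with probability proportional to $A(y)$. From $o^*$ it moves to $o$. Its quenched law is $P_\omega$ and its annealed law is $\mathbb P$. The walk is recurrent [LP, F].

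Let $\tau^n$ be the time of the $n$-th step from $o^*$ to $o$. Let $L^{(n)}_k$ be the number of visits to generation $k$ at times $1,\dots,\tau^n$, and write $L_k=L^{(1)}_k$.

### 1.2 Results

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with $\mathbf Ef(\xi)=\mathbf E\sum_iA_if(A_i)$, and put
$$R=1+\xi_1+\xi_1\xi_2+\cdots.$$
The sum is finite because $\mathbf E\log\xi=m'(1)<0$. We use the following classical fact.

**Kesten–Goldie theorem** ([Ke], [G, Theorem 4.1]). *Suppose that $\beta>0$, $\mathbf E\xi^\beta=1$, $\mathbf E[\xi^\beta\log^+\xi]<\infty$, and $\log\xi$ is non-arithmetic. Then, as $r\to\infty$,*
$$\mathbf P(R>r)\sim c_R\,r^{-\beta},\qquad c_R=\frac{\mathbf E[R^\beta-(R-1)^\beta]}{\beta\,\mathbf E[\xi^\beta\log\xi]}\in(0,\infty).$$

Since $\mathbf E\xi^s=m(1+s)$, this applies with $\beta=\kappa-1$ when $\kappa\le2$. Define
$$c=\begin{cases}\Gamma(\kappa)\Gamma(2-\kappa)\,c_R,&\kappa<2,\\ c_R=1/m'(2),&\kappa=2,\\ \mathbf ER=1/(1-m(2)),&\kappa>2,\end{cases}
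\qquad D=\mathbf E\Big[W^\alpha-\sum_i(A_iW^i)^\alpha\Big],\qquad \gamma=cD.$$
We shall see that $0<D<\infty$. Let $s_n=n^{\alpha-1}$ if $\kappa\ne2$, and $s_n=n/\log n$ if $\kappa=2$. For $t>0$ and $\lambda\in(0,\infty]$, put
$$v_t(\lambda)=\big(\lambda^{1-\alpha}+(\alpha-1)\gamma t\big)^{-1/(\alpha-1)}.$$
The continuous-state branching process $\mathcal Y$ with mechanism $\gamma\lambda^\alpha$ and $\mathcal Y_0=1$ has Laplace transform $e^{-v_t(\lambda)}$ at time $t$.

**Theorem 1.** *Assume (H1)–(H3). Let $k_n$ be integers with $k_n/s_n\to t\in(0,\infty)$, and let $\lambda\in(0,\infty)$.*

**(a)** *In $L^1$,*
$$nP_\omega(L_{k_n}>0)\to v_t(\infty)W\qquad\text{and}\qquad \frac{P_\omega(L_k>0)}{\mathbb P(L_k>0)}\to W.$$

**(b)** *In $\mathbf P$-probability,*
$$E_\omega\exp\big(-\lambda L^{(n)}_{k_n}/n\big)\to\exp\big(-v_t(2\lambda)W\big).$$
*Hence $L^{(n)}_{k_n}/n\to2W\mathcal Y_{t/W^{\alpha-1}}$ in $\mathbf P^*$-law. That is, every subsequence has a further subsequence along which this convergence holds in $P_\omega$-law for $\mathbf P^*$-almost every $\omega$.*

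**(c)** *In $\mathbf P^*$-probability,*
$$E_\omega\big[e^{-\lambda L_{k_n}/n}\,\big|\,L_{k_n}>0\big]\to1-\frac{v_t(2\lambda)}{v_t(\infty)}.$$

For $\kappa\ge2$ we have $D=\sigma$. So for $\kappa>2$, $\gamma=\sigma/(1-m(2))$ is the constant $c_0$ of [K1].

For $\kappa\le2$, [K1] writes the constant differently. Let $N_x$ be the number of steps from $x^*$ to $x$ up to time $\tau^1$, and set
$$\mathcal L=\{x\ne o:\ N_x=1,\ N_z\ge2\text{ for all }o<z<x\},\qquad K=\#\mathcal L,\qquad C_\infty=\mathbf E[R^{-2}].$$
The statements of [K1] use $c_\kappa=\lim_{r\to\infty}r^\kappa\,\mathbb P(K>r)$, which exists by [dR, Proposition 2]. This limit plays no role in our proof of Theorem 1. The next theorem shows that the two forms of the constant agree.

**Theorem 2.** *If $\kappa<2$, then $\gamma=C_\infty c_\kappa|\Gamma(1-\kappa)|$. If $\kappa=2$, then $\gamma=C_\infty c_2$.*

With Theorem 2, parts (a), (b) and (c) give Theorem 2.1, Theorem 2.3 and Corollary 2.4 of [K1].

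One printed constant needs correcting. At $\kappa=2$, Theorem 2.3(ii) of [K1] uses the mechanism $\frac12C_\infty c_2\lambda^2$. The correct mechanism is $C_\infty c_2\lambda^2$, which is also the one forced by Theorem 2.1(ii) and Corollary 2.4(ii) of that paper.

### 1.3 Earlier work and what is new

Rousselin [Ro], building on Hu and Shi [HS] and Hu [H], studied the probability in (a) through the conductance recursion. He proved the ratio limit, even almost surely, and the exact asymptotics for $\kappa>2$. For $\kappa\le2$ he obtained only the order of magnitude.

The only proof I know of the full result is Kagan's [K1]. It uses the height-process limits of Aïdékon and de Raphélis [AdR, dR], the reduced-forest estimates of [K2], Lévy excursion theory, generating-function comparisons, and a transfer from annealed to quenched laws. For $\kappa>2$, [K3] proves an annealed functional version of (b), again through height processes.

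The proof below needs none of these. Besides recurrence and the Kesten–Goldie theorem, on which [dR] also relies, it quotes only the von Bahr–Esseen inequality [BE]: for independent centred variables $\eta_i$ and $1\le p\le2$,
$$\mathbf E\Big|\sum\eta_i\Big|^p\le2\sum\mathbf E|\eta_i|^p.$$

The idea is as follows. In one step of the recursion, the mean of the conductance $U$ drops by $\mathbf E[U^2/(1+U)]$. For $\kappa\le2$ this loss comes from rare environments, and the lack of a sharp tail estimate for $U$ is what stops the argument in [Ro, Remark 2]. We track $\mathbf Eh(U)$ instead, where
$$h(x)=\mathbf E\frac{x}{1+xR}.$$
This quantity is asymptotic to the mean. Its loss, however, is controlled by products over *pairs of distinct subtrees*. These subtrees are independent, so $L^1$ information about $U$ is enough.

Sections 2 and 3 are short versions of arguments from [HS, H, Ro]. Section 4 contains the new step. Its cancellation of single-subtree terms is in the spirit of implicit renewal theory [G, JO]. The formula for $\gamma$ when $\kappa\le2$ also appears to be new.

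## 2. The recursion

Put $g(x)=x/(1+x)$. For functions $U$ of the environment, define
$$\Lambda U=\sum_iA_iU^i,\qquad \Phi U=\Lambda g(U)\quad(U\ge0).$$
The linear operator $\Lambda$ preserves order and expectation, so it does not increase $L^1$ norms.

For a nonnegative sequence $\boldsymbol\theta=(\theta_0,\theta_1,\dots)$, define $U(\boldsymbol\theta)\ge0$ by
$$\varphi:=E_\omega\exp\Big(-\sum_k\theta_kL_k\Big)=\frac1{1+U(\boldsymbol\theta)}.$$
Let $\boldsymbol\theta'=(\theta_1,\theta_2,\dots)$ and $\varphi_i=1/(1+U(\boldsymbol\theta')^i)$. Note that $L_k$ also counts the visits to generation $k$ from time $0$ until the walk hits $o^*$. Conditioning on the first step therefore gives
$$\varphi=e^{-\theta_0}\,\frac{1+\sum_iA_i\varphi_i\,\varphi}{1+W_1},$$
which rearranges to
$$U(\boldsymbol\theta)=(e^{\theta_0}-1)(1+W_1)+\Phi U(\boldsymbol\theta').\tag{1}$$
The $n$ excursions are i.i.d. under $P_\omega$. Hence, for $\theta>0$,
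$$E_\omega e^{-\theta L^{(n)}_k}=\Big(1+\Phi^k\big[(e^\theta-1)(1+W_1)\big]\Big)^{-n}.\tag{2}$$
Taking $n=1$ and letting $\theta\to\infty$, we get for $k\ge1$
$$P_\omega(L_k>0)=g\big(\Phi^{k-1}W_1\big).\tag{3}$$

## 3. The iterates become proportional to $W$

Fix $p\in(1,\alpha)$, so that $\rho:=m(p)<1$. Fix $B\ge1$ with $\rho B^p+\sigma^{p/2}\le B^p$, and let
$$\mathcal C=\{U\ge0:\ 0<\mathbf EU<\infty,\ \|U\|_p\le B\,\mathbf EU\}.$$

**Lemma 3.** *The set $\mathcal C$ contains the positive constants. It is stable under sums, positive multiples, $\Lambda$ and $g$.*

*Proof.* Only $\Lambda$ and $g$ need an argument. Let $U\in\mathcal C$ have mean $a$.

For $y_i\ge0$, subadditivity of $x\mapsto x^{p/2}$ gives
$$\Big(\sum y_i\Big)^p\le\sum y_i^p+\Big(\sum_{i\ne j}y_iy_j\Big)^{p/2}.$$
Take $y_i=A_iU^i$. By Jensen's inequality, $\mathbf E(\Lambda U)^p\le\rho B^pa^p+\sigma^{p/2}a^p\le B^pa^p$.

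Next let $b=a/\mathbf Eg(U)>1$ and $\tilde U=b\,g(U)$, so that $\mathbf E\tilde U=a$. The increasing concave map $bg$ fixes $0$ and $x_0=b-1$. So either $U\le\tilde U\le x_0$ or $U\ge\tilde U\ge x_0$. In both cases
$$\tilde U^p-U^p\le p\,x_0^{p-1}(\tilde U-U).$$
Taking expectations gives $\|\tilde U\|_p\le\|U\|_p$. Hence $g(U)\in\mathcal C$. ∎

In particular $W_k=\Lambda^k1\in\mathcal C$. Thus $\mathbf EW=1$, $\|W\|_p\le B$ and $W=\Lambda W$. The number $\mathbf P(W=0)<1$ is then a fixed point of the offspring generating function, so $W>0$ holds $\mathbf P^*$-almost surely.

Let $U\in\mathcal C$ have mean $a$. Jensen's inequality and the bound $x-g(x)\le x^p$ give
$$a-g(a)\le a-\mathbf E\Phi U\le B^pa^p.\tag{4}$$
Given the first $j$ generations, $\Lambda^jU-aW=\sum_{|x|=j}e^{-V(x)}(U^x-aW^x)$ is a sum of independent centred variables. By the von Bahr–Esseen inequality, its $p$-th absolute moment is at most $2\rho^j(2Ba)^p$. Therefore
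$$\|\Lambda^jU-aW\|_1\le4B\rho^{j/p}a.\tag{5}$$

**Lemma 4.** *Let $U_0\in\mathcal C$, $U_k=\Phi^kU_0$ and $a_k=\mathbf EU_k$. Then $a_k\le1/k$, and $\|U_k/a_k-W\|_1\to0$ as $k\to\infty$, uniformly in $U_0\in\mathcal C$.*

*Proof.* By (4), $1/a_{k+1}\ge1+1/a_k$, so $a_k\le1/k$. By (4) again, $a_{k+1}/a_k\to1$ uniformly. Since $U_{k+j}\le\Lambda^jU_k$, the $L^1$ distance between these two variables is $a_k-a_{k+j}$. So (5) gives
$$\|U_{k+j}-a_{k+j}W\|_1\le2(a_k-a_{k+j})+4B\rho^{j/p}a_k.$$
Divide by $a_{k+j}$, let $k\to\infty$, and then let $j\to\infty$. ∎

## 4. The harmonic function

Recall that $h(x)=\mathbf E[x/(1+xR)]$. If $\xi$ is independent of $R$, then $\xi R$ has the law of $R-1$. So for $y\ge0$,
$$\mathbf E\sum_ih(A_iy)=\mathbf E\frac{y}{1+y\xi R}=\mathbf E\frac{y}{1+y(R-1)}.$$
Substituting $y=x/(1+x)$ gives the key identity
$$\boxed{\ \mathbf E\sum_ih\big(A_i\,g(x)\big)=h(x).\ }\tag{6}$$

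We also need the behaviour of $h$ near $0$. Write
$$F(x):=x-h(x)=x^2q(x),\qquad q(x)=\mathbf E\frac R{1+xR}=\int_0^\infty\frac{\mathbf P(R>r)}{(1+xr)^2}\,dr.$$
The function $q$ is decreasing, while $xq(x)$ and $F$ are increasing. Let $\ell(x)=1$ if $\kappa\ne2$, and $\ell(x)=\log(1/x)$ if $\kappa=2$. Then
$$F(x)\sim c\,x^\alpha\ell(x)\qquad(x\downarrow0).\tag{7}$$
For $\kappa>2$ this says that $q(x)\to\mathbf ER$. For $\kappa\le2$, insert $\mathbf P(R>r)\sim c_Rr^{1-\kappa}$ into the integral. If $\kappa=2$, this gives $q(x)\sim c_R\log(1/x)$. If $\kappa<2$, it gives
$$q(x)\sim c_R\,x^{\kappa-2}\int_0^\infty \frac{u^{1-\kappa}}{(1+u)^2}\,du=c\,x^{\kappa-2}.$$

**Lemma 5.** *Let $U\ge0$ run through a sequence of functions of the environment such that $a=\mathbf EU\to0$ and $U/a\to W$ in $L^1$. Then*
$$\mathbf Eh(U)\sim a,\qquad \mathbf Eh(U)-\mathbf Eh(\Phi U)\sim\gamma\,a^\alpha\ell(a).$$

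*Proof.* Both $g(x)$ and $h(x)$ are at most $x$, and both are asymptotic to $x$ at $0$. By uniform integrability, $g(U)/a$ and $h(U)/a$ tend to $W$ in $L^1$. This proves the first claim.

Put
$$Y_i=A_i\,g(U^i)/a,\qquad Y=\sum_iY_i,\qquad Q=\sum_{i\ne j}Y_iY_j.$$
The subtrees are independent of each other and of the weights $A_i$. Thus $\mathbf E\sum_i|Y_i-A_iW^i|\to0$, and
$$\mathbf E\sum_{i\ne j}\big|Y_iY_j-A_iA_jW^iW^j\big|\le2\sigma\,\|g(U)/a-W\|_1\to0.$$
In particular, $Q+Y$ converges in $L^1$.

By (6), $\mathbf Eh(U)=\mathbf E\sum_ih(aY_i)$. Since $\Phi U=aY$, we have $\mathbf Eh(U)-\mathbf Eh(\Phi U)=\mathbf E\Delta$, where
$$\Delta=\sum_ih(aY_i)-h(aY)=F(aY)-\sum_iF(aY_i).$$
By (7) and monotonicity, $F(ay)/F(a)\to y^\alpha$ locally uniformly on $[0,\infty)$. As $\nu$ is finite,
$$\Delta/F(a)\to W^\alpha-\sum_i(A_iW^i)^\alpha\quad\text{in probability}.$$

It remains to dominate this ratio. For $r>0$ and numbers $y_i\ge0$ with sum $y$,
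$$\sum_i\frac{y_i}{1+ry_i}-\frac y{1+ry}=\frac r{1+ry}\sum_{i\ne j}\frac{y_iy_j}{1+ry_i}.$$
Take $y_i=aY_i$ and integrate $r$ against the law of $R$. When $Y>0$, the monotonicity of $q(x)$ and $xq(x)$, together with $Q\le Y^2$, gives
$$0\le\frac\Delta{F(a)}\le\frac{q(aY)}{q(a)}\,Q\le\max(1,1/Y)\,Q\le Q+Y.$$
When $Y=0$ we have $\Delta=0$. So $\Delta/F(a)$ is uniformly integrable, and $\mathbf E\Delta/F(a)\to D<\infty$.

Finally $D>0$, because its integrand is nonnegative, and is positive when $\nu\ge2$ and $W^1,W^2>0$. Now apply (7). ∎

## 5. Proof of Theorem 1

What remains is a scalar difference equation. We solve it as one does for a critical Galton–Watson process (cf. [S]).

**Proposition 6.** *Let $k_n/s_n\to t\in(0,\infty)$ and $U_0^{(n)}\in\mathcal C$. Suppose either that $n\mathbf EU_0^{(n)}\to\lambda\in(0,\infty)$, or that $U_0^{(n)}$ does not depend on $n$, in which case put $\lambda=\infty$. Then*
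$$n\,\Phi^{k_n}U_0^{(n)}\to v_t(\lambda)W\quad\text{in }L^1.$$

*Proof.* Use the notation of Lemma 4 and put $b_k=\mathbf Eh(U_k)$. By Lemma 4, we may apply Lemma 5 to $U_k$ even if $U_0$ varies with $k$. So, as $k\to\infty$ and uniformly in $U_0\in\mathcal C$,
$$b_k\sim a_k,\qquad b_k-b_{k+1}\sim\gamma\,b_k^\alpha\ell(b_k)=o(b_k).$$
Let $T(x)=x^{1-\alpha}/\ell(x)$. Then $-T'(x)\sim(\alpha-1)/(x^\alpha\ell(x))$ as $x\downarrow0$. The mean value theorem gives
$$T(b_{k+1})-T(b_k)\to(\alpha-1)\gamma,\quad\text{uniformly in }U_0\in\mathcal C.\tag{8}$$
Note also that $T(x/n)/s_n\to x^{1-\alpha}$ for each $x>0$.

Now take $U_0=U_0^{(n)}$ and $j=\lceil\log n\rceil$. We claim that $T(b_j)/s_n\to\lambda^{1-\alpha}$. If $\lambda<\infty$, then (4) gives $0\le a_0-a_j\le jB^pa_0^p=o(1/n)$, so $nb_j\to\lambda$. If $\lambda=\infty$, then (8) gives $T(b_j)=O(j)=o(s_n)$. The claim follows in both cases.

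Summing (8) over $j\le k<k_n$ yields
$$T(b_{k_n})/s_n\to\lambda^{1-\alpha}+(\alpha-1)\gamma t=v_t(\lambda)^{1-\alpha}.$$
Since $T$ is decreasing near $0$, we get $nb_{k_n}\to v_t(\lambda)$, and hence $na_{k_n}\to v_t(\lambda)$. Lemma 4 completes the proof. ∎

As in the proof of Lemma 5, the $L^1$ limits in Lemma 4 and Proposition 6 are unchanged if the iterate $U_k$ is replaced by $g(U_k)$.

**Proof of (a).** By (3), the two statements are Proposition 6 and Lemma 4 with $U_0=W_1$.

**Proof of (b).** Take $U_0^{(n)}=(e^{\lambda/n}-1)(1+W_1)\in\mathcal C$, so that $n\mathbf EU_0^{(n)}\to2\lambda$. By (2) and Proposition 6, in probability,
$$E_\omega\exp\big(-\lambda L^{(n)}_{k_n}/n\big)=\big(1+\Phi^{k_n}U_0^{(n)}\big)^{-n}\to e^{-v_t(2\lambda)W}.$$
When $W>0$, we have $Wv_t(2\lambda)=v_{t/W^{\alpha-1}}(2\lambda W)$. So for fixed $\omega$ the limit is the Laplace transform of $2W\mathcal Y_{t/W^{\alpha-1}}$.

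From any subsequence, extract one along which the convergence holds almost surely for all rational $\lambda>0$. By monotonicity it then holds for all $\lambda>0$. The continuity theorem for Laplace transforms gives convergence in $\mathbf P^*$-law.

**Proof of (c).** With the same $U_0^{(n)}$, the conditional expectation equals
$$1-\frac{n\,g\big(\Phi^{k_n}U_0^{(n)}\big)}{n\,P_\omega(L_{k_n}>0)}.$$
The numerator tends to $v_t(2\lambda)W$ and the denominator to $v_t(\infty)W$. Since $W>0$ holds $\mathbf P^*$-almost surely, (c) follows. ∎

## 6. Proof of Theorem 2

This section only translates the constant into the notation of [K1]. We compute $\mathbb Ee^{-\theta\tau^1}$ in two ways. Define $\lambda=\lambda(\theta)$ by
$$e^{-\lambda}=\mathbb Ee^{-\theta\tau^1}.$$
It decreases continuously to $0$ as $\theta\downarrow0$.

**Step 1: by the recursion.** Put $\varepsilon=e^\theta-1$ and $U=U(\theta,\theta,\dots)$. By (1),
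$$U=\varepsilon(1+W_1)+\Phi U.$$
As $\Phi U\le W_1$, the mean $a=\mathbf EU$ is finite. Moreover $U$ is the increasing limit of the functions $U(\theta,\dots,\theta,0,0,\dots)$. These lie in $\mathcal C$ by (1) and Lemma 3, so $U\in\mathcal C$.

We have $a-\mathbf E\Phi U=2\varepsilon$. By (4), $a\to0$ and $\varepsilon=o(a)$ as $\theta\downarrow0$. Both $U$ and $\Lambda U$ are at $L^1$ distance $2\varepsilon$ from $\Phi U$, so $\|U-\Lambda^jU\|_1\le4j\varepsilon$. With (5), this shows that $U/a\to W$ in $L^1$. Lemma 5 gives
$$\mathbf E[h(U)-h(\Phi U)]\sim\gamma a^\alpha\ell(a).$$

The derivative $h'(x)=\mathbf E(1+xR)^{-2}$ is continuous and decreasing, with $h'(0)=1$. Hence
$$\varepsilon(1+W_1)\,h'(U)\le h(U)-h(\Phi U)\le\varepsilon(1+W_1).$$
By dominated convergence, the same expectation is therefore asymptotic to $2\varepsilon$.

Finally, $\sum_kL_k=\tau^1-1$ gives $e^{-\lambda}=e^{-\theta}(1-a+2\varepsilon)$, so $\lambda\sim a$. We conclude that
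$$2\theta\sim\gamma\,\lambda^\alpha\ell(\lambda).\tag{9}$$

**Step 2: by cutting at $\mathcal L$.** We use the branching property of $(N_x)$ observed in [AdR], whose proof is as follows. Give each vertex an i.i.d. sequence of moves, to be used at its successive visits. We have $N_o=1$. For a child $y$ of $x$, $N_y$ is the number of moves from $x$ to $y$ that precede the $N_x$-th move to $x^*$. In particular, $E_\omega N_x=e^{-V(x)}$.

Under $\mathbb P$, the data at different vertices (the children's weights and the moves) are i.i.d., and $N_x$ depends only on the data at strict ancestors of $x$. So the counts in the subtree of a vertex with $N_x=1$ form an independent copy of the whole family.

Let
$$M=\sum_xN_x\,\mathbf 1\{N_z\ge2\text{ for all }o<z\le x\},$$
where the root contributes $1$. Then
$$\tau^1=2\sum_xN_x=2M+\sum_{x\in\mathcal L}2\sum_{y\ge x}N_y.$$
Given $M$ and $\mathcal L$, the last $K$ terms are independent copies of $\tau^1$. Hence $e^{-\lambda}=\mathbb Ee^{-2\theta M-\lambda K}$.

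Step 3 shows that $\mathbb EM=1/C_\infty$. Dominated convergence and (9) then give
$$\mathbb Ee^{-\lambda K}-e^{-\lambda}=\mathbb E\big[(1-e^{-2\theta M})e^{-\lambda K}\big]\sim\frac{2\theta}{C_\infty}\sim\frac\gamma{C_\infty}\lambda^\alpha\ell(\lambda).\tag{10}$$

**Step 3: the mean of $M$.** This value is known [AdR, dR], and we include a proof. Let $\mu_j$ be the contribution of generation $j$ to $\mathbb EM$, and let $r_k=\mathbb E\,\#\{x:|x|=k,\ N_x=1\}$. Classify each visited vertex $x$ by its last ancestor $z\le x$ with $N_z=1$. The branching property gives
$$1=\mathbb E\sum_{|x|=k}N_x=\sum_{j=0}^kr_{k-j}\,\mu_j.\tag{11}$$

The edge $(z^*,z)$ has resistance $e^{V(z)}$. Put $S_x=\sum_{o\le z\le x}e^{V(z)}$. From $o$, the walk hits $x$ before $o^*$ with probability $1/S_x$. From $x^*$, it hits $o^*$ before $x$ with probability $e^{V(x)}/S_x$. Hence
$$P_\omega(N_x=1)=e^{-V(x)}\Big(\sum_{o\le z\le x}e^{V(z)-V(x)}\Big)^{-2}.$$
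Sum over $|x|=k$, apply the definition of $\xi$ in each generation, and reverse the order of $\xi_1,\dots,\xi_k$. This gives
$$r_k=\mathbf E\big[(1+\xi_1+\dots+\xi_1\cdots\xi_k)^{-2}\big]\downarrow C_\infty>0.$$
Now (11) shows that $\sum_j\mu_j\le1/C_\infty$. Letting $k\to\infty$ in (11), dominated convergence gives $\mathbb EM=\sum_j\mu_j=1/C_\infty$.

**Step 4: comparison.** Dividing (10) by $\lambda$ shows that $\mathbb EK=1$. Let $\kappa\le2$, so that $\lambda^2=o(\lambda^\kappa\ell(\lambda))$. Then (10) becomes
$$\lambda\int_0^\infty(1-e^{-\lambda r})\,\mathbb P(K>r)\,dr=\mathbb E\big[e^{-\lambda K}-1+\lambda K\big]\sim\frac\gamma{C_\infty}\lambda^\kappa\ell(\lambda).\tag{12}$$
Insert $\mathbb P(K>r)\sim c_\kappa r^{-\kappa}$. The left side is asymptotic to $c_\kappa|\Gamma(1-\kappa)|\lambda^\kappa$ if $\kappa<2$, and to $c_2\lambda^2\log(1/\lambda)$ if $\kappa=2$. This proves Theorem 2. ∎

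**Remark.** Relation (12) was proved without assuming that $c_\kappa$ exists. For $\kappa<2$, the Tauberian theorem [BGT, Theorem 8.1.6] says that (12) is equivalent to the tail asymptotics of $K$. So in that range the argument also reproves the existence of $c_\kappa$. For all $\kappa\in(1,2]$, Theorem 2 evaluates it:
$$c_\kappa=\frac{\Gamma(\kappa)\;\mathbf E\big[R^{\kappa-1}-(R-1)^{\kappa-1}\big]\;\mathbf E\big[W^\kappa-\sum_i(A_iW^i)^\kappa\big]}{m'(\kappa)\;\mathbf E[R^{-2}]}.$$

## References

[AdR] E. Aïdékon and L. de Raphélis, Scaling limit of the recurrent biased random walk on a Galton–Watson tree, *Probab. Theory Related Fields* 169 (2017), 643–666.

[BE] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

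[dR] L. de Raphélis, Scaling limit of the subdiffusive random walk on a Galton–Watson tree in random environment, *Ann. Probab.* 50 (2022), 339–396.

[F] G. Faraud, A central limit theorem for random walk in a random environment on marked Galton–Watson trees, *Electron. J. Probab.* 16 (2011), 174–215.

[G] C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.

[H] Y. Hu, Local times of subdiffusive biased walks on trees, *J. Theoret. Probab.* 30 (2017), 529–550; revised version arXiv:1412.4507v2.

[HS] Y. Hu and Z. Shi, A subdiffusive behaviour of recurrent random walk in random environment on a regular tree, *Probab. Theory Related Fields* 138 (2007), 521–549.

[JO] P. R. Jelenković and M. Olvera-Cravioto, Implicit renewal theory and power tails on trees, *Adv. in Appl. Probab.* 44 (2012), 528–561.

[K1] A. Kagan, Local times in critical generations of a random walk in random environment on trees, arXiv:2408.16955.

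[K2] A. Kagan, Scaling limit for local times and return times of a randomly biased walk on a Galton–Watson tree, arXiv:2310.07278.

[K3] A. Kagan, Genealogy in critical generations of a diffusive random walk in random environment on trees, arXiv:2410.08402.

[Ke] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.

[LP] R. Lyons and R. Pemantle, Random walk in a random environment and first-passage percolation on trees, *Ann. Probab.* 20 (1992), 125–136.

[Ro] P. Rousselin, Conductance of a subdiffusive random weighted tree, *ALEA Lat. Am. J. Probab. Math. Stat.* 20 (2023), 885–903; numbering as in arXiv:1905.00821.

[S] R. S. Slack, A branching process with mean one and possibly infinite variance, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 139–145.
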